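\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem*{rmk*}{Remark}

\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\supp}{\operatorname{supp}}

\title[Rapid decay and C$^*$-simplicity]{A direct proof that rapid decay and trivial amenable radical imply C$^*$-simplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Question~1 of Alam, Gondek, Kalantar and Pham \cite{agkp} concerns whether, for finitely generated groups with rapid decay, triviality of the amenable radical forces C$^*$-simplicity. Barnett, Gondek and Kalantar \cite{bgk} proved that it does. They construct exponentially large sets on which finitely many conjugation maps are simultaneously injective, use stationary measures to deduce that the action on the Furstenberg boundary is free, and conclude by the theorem of Kalantar and Kennedy \cite{kk}. Amrutam, Chen and Wasilewski \cite{acw} have since obtained the stronger conclusion of selflessness, through a logarithmic spectral gap and Gaussian moment estimates. (A separate machine-generated proof is announced in \cite{bgk}; we have not seen it.)

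This note gives a short proof that needs neither boundary theory nor simultaneous injectivity. It is enough for each conjugation map to be \emph{injective or constant}, and the pigeonhole principle arranges this. Averaging over such a set deletes some terms from an element of the group algebra, up to a small error, and merely conjugates the rest. An element of minimal support close to an ideal must therefore be a scalar.

Several ingredients are borrowed. Passing to a nonamenable subgroup $H$ generated by finitely many conjugates, and counting in $H/Z(H)$, is the first step of \cite{bgk}, and a similar count appears in \cite{agkp}. The alternative between many fibers and one large fiber also occurs in \cite{bgk}, where a large fiber has to be repaired by a further construction. Here we keep the fiber, as in the sunflower lemma of Erd\H{o}s and Rado \cite{er}. Averaging over conjugates is the method of Powers \cite{powers}, and we bound the averages by rapid decay as in \cite{gong,agkp,bgk}. Minimizing the support is a familiar device from the theory of skew group rings.

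\medskip

Fix a length function on a discrete group $\Gamma$, for instance a word length, and write $B_r$ for the set of elements of length at most $r$. We regard $\mathbb{C}\Gamma$ as the dense subalgebra of $C^*_r(\Gamma)$ consisting of the finite sums $x=\sum_g x(g)\lambda_g$. The canonical trace $\tau$ on $C^*_r(\Gamma)$ is faithful, and $\tau(x)=x(e)$. \emph{Rapid decay} (RD) \cite{jol} means that, for some polynomial $\rho$,
\begin{equation}\label{rd}
\|x\|\le \rho(r)\|x\|_2\qquad\text{whenever $x\in\mathbb{C}\Gamma$ and $\supp x\subset B_r$.}
\end{equation}
About amenability we use only textbook facts: abelian groups are amenable, extensions and directed unions of amenable groups are amenable, and a finitely generated nonamenable group has exponential growth.

\begin{lem*}
Suppose that a finite set $T\subset B_c$ generates a nonamenable subgroup. Then there is $\alpha>1$ with the following property. For every $n\ge1$ there is a finite set $A\subset B_{cn}$ with $|A|\ge\alpha^n$ such that each of the maps
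\[
A\ni a\mapsto aha^{-1}\qquad(h\in T)
\]
is injective or constant, and at least one of them is injective.
\end{lem*}

\begin{proof}
Let $H=\langle T\rangle$. The quotient of $H$ by its center $Z(H)$ is nonamenable, so it has exponential growth. Hence there is $\beta>1$ such that, for every $n$, the words of length at most $n$ in $T\cup T^{-1}$ represent at least $\beta^n$ cosets of $Z(H)$. Choosing one word for each of these cosets gives a finite set $A\subset H\cap B_{cn}$.

A map on $N$ points either takes at least $\sqrt N$ values or has a fiber with at least $\sqrt N$ points, so it is injective or constant on a subset of size at least $\sqrt N$. Shrink $A$ in this way once for each $h\in T$. All the maps are now injective or constant, and $|A|\ge\alpha^n>1$, where $\alpha=\beta^{1/2^{|T|}}$. If $a,b\in A$ are distinct, then $b^{-1}a\in H\setminus Z(H)$ fails to commute with some $h\in T$. The map attached to this $h$ is not constant, so it is injective.
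\end{proof}

\begin{thm*}
Let $\Gamma$ be a group with \textup{RD} whose amenable radical $\Rad(\Gamma)$ is trivial. Then $C^*_r(\Gamma)$ is simple.
\end{thm*}

\begin{proof}
Let $J$ be a nonzero closed two-sided ideal, and let $d(x)$ be the distance from $x$ to $J$. This is a seminorm, invariant under unitary conjugation and dominated by the norm. Since $\tau$ is faithful, $J$ contains an element of trace $1$. Approximating it, we find $x\in\mathbb{C}\Gamma$ with
\begin{equation}\label{near}
x(e)=1\qquad\text{and}\qquad d(x)<1.
\end{equation}
Choose such an $x$ with $|\supp x|$ as small as possible. If $x=1$, then $J$ contains an invertible element, and so $J=C^*_r(\Gamma)$.

Suppose that $x\ne1$. The normal closure of $\supp x$ is then nontrivial, hence nonamenable. So some finite union $T$ of conjugates of $\supp x$ generates a nonamenable subgroup. Choose $c$ with $T\subset B_c$, take $\alpha$ from the Lemma, and fix $n\ge 1$ so large that
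\[
\varepsilon:=\|x\|_1\,\rho(2cn+c)\,\alpha^{-n/2}<1-d(x).
\]
Let $A\subset B_{cn}$ be the set that the Lemma provides. One of the conjugates $t(\supp x)t^{-1}$ making up $T$ contains an element whose conjugation map is injective on $A$. Replacing $x$ by $\lambda_tx\lambda_t^*$ changes none of $x(e)$, $d(x)$, $\|x\|_1$ and $|\supp x|$. We may thus assume that $\supp x\subset T$ and that
\[
I=\{h\in\supp x:\ a\mapsto aha^{-1}\text{ is injective on }A\}
\]
is nonempty. Note that $e\notin I$, because $|A|>1$. The maps attached to the elements of $\supp x\setminus I$ are constant, so for any $b\in A$ we have
\[
\frac1{|A|}\sum_{a\in A}\lambda_ax\lambda_a^*
=\underbrace{\sum_{h\in\supp x\setminus I}x(h)\lambda_{bhb^{-1}}}_{y}
+\underbrace{\sum_{h\in I}x(h)\,\frac1{|A|}\sum_{a\in A}\lambda_{aha^{-1}}}_{z}.
\]
For $h\in I$, the average $|A|^{-1}\sum_{a\in A}\lambda_{aha^{-1}}$ is supported in $B_{2cn+c}$ and has $\ell^2$-norm $|A|^{-1/2}\le\alpha^{-n/2}$. Hence $\|z\|\le\varepsilon$ by \eqref{rd}. As $y+z$ is an average of unitary conjugates of $x$,
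\[
d(y)\le d(y+z)+\|z\|\le d(x)+\varepsilon<1.
\]
Also $y(e)=1$. So $y$ satisfies \eqref{near} and has smaller support than $x$, a contradiction.
\end{proof}

\begin{rmk*}
The only property of $\rho$ that we used is $\log\rho(r)=o(r)$, so the same proof covers the sub-rapid decay \textup{(SRD)} of \cite{agkp}. Neither finite generation of $\Gamma$ nor properness of the length function was needed.
\end{rmk*}

\end{document}
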